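\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\gk}{\kappa}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\atoms}{\mathcal{A}}
\newcommand{\fam}{\mathcal{F}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\hvd}{\mathrm{HOD}}
\newcommand{\vd}{\mathrm{OD}}
\newcommand{\coll}{\mathrm{Coll}}
\newcommand{\levy}{\coll(\gw,{<}\gk)}
\newcommand{\res}{\mathbin{\restriction}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Independence relations and a characterization of the Solovay model\footnote{2020 AMS subject classification 03E25, 03E35, 03E45.}}
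\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I show that Zapletal's geometric axiomatization of the Solovay model has a model with infinitely many independence relations. The Gandy--Harrington axiom changes the picture: if there is no inner model with a measurable cardinal, then that axiom together with the definability and inaccessibility axioms holds exactly when the universe is a Solovay model over HOD.
\end{abstract}

\section{Introduction}

The Solovay model \cite{solovay} is the standard example of a universe in which dependent choices hold and all sets of reals are regular. Zapletal \cite{zI} proposed to study it through five axioms added to ZF+DC: the definability, inaccessibility, Baire, independence, and Gandy--Harrington axioms. The first four form the \emph{geometric axiomatization}, which is the base theory of the subsequent work on balanced forcing \cite{zII, kz}. He proved that the Solovay model satisfies all five, and that mutual genericity is the only independence relation in it. He did not claim that the axioms are complete, and he asked whether they imply the uniqueness of the independence relation \cite[Question 7.3]{zI}.

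This paper measures the distance between the axioms and the model. For the geometric axiomatization, the answer to the question is negative. From one inaccessible cardinal, which is the optimal assumption, I build a model of it with infinitely many independence relations (Theorem~\ref{modeltheorem}). The Gandy--Harrington axiom fails in this model, even though it holds there for sets of reals. The model also contains a club subset of $\gw_1$ with no club subset in HOD, which settles a problem left open by Kowalczyk and Zapletal \cite[Section 3]{kz}.

With the Gandy--Harrington axiom, the verification of the axioms in \cite{zI} has a converse. The universe is a Solovay model over HOD if and only if it satisfies the definability, inaccessibility, and Gandy--Harrington axioms and a weak covering property (Theorem~\ref{maintheorem}). The covering property is automatic if there is no inner model with a measurable cardinal. In that case the three axioms characterize the Solovay model, and they yield both the existence and the uniqueness of the independence relation (Corollary~\ref{maincorollary}). I do not know whether the covering assumption can be removed. Without it, I prove that the three axioms imply the Baire axiom, that they put every set of reals into a Solovay inner model containing all reals (Theorem~\ref{innertheorem}), and that they determine the independence relation whenever one side is countable (Theorem~\ref{countabletheorem}).

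Several ingredients come from earlier work. The topology of ordinal definable sets in the Solovay model, including its Choquet property and the role of sets with only countably many ordinal definable subsets, was studied by Kanovei \cite{kanovei:dichotomy, kanovei:ulm}. The passage from small generic reals to a generic for the Levy collapse is due to Woodin; see \cite{bb}. The counterexample is modeled on the random graph, which carries two stationary independence relations in the sense of \cite{tz}, and its coding device is a variation on the usual forcing for a Kurepa tree.

The paper is arranged as follows. Section~\ref{axiomsection} recalls the axioms. Section~\ref{ghsection} derives the unconditional consequences of the Gandy--Harrington axiom, and Section~\ref{coveringsection} proves the characterization. Section~\ref{codingsection} introduces a forcing which codes a homogeneous colored structure into a family of subsets of an inaccessible cardinal. Section~\ref{modelsection} uses it to build the counterexample. The notation is that of \cite{jech} and \cite{zI}.

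\section{The axioms}
\label{axiomsection}

The base theory is ZF+DC. For a set $x$ of ordinals, $\vd_x$ is the class of sets definable from $x$ and ordinals. It has a canonical well-ordering, defined uniformly from $x$, and its transitive part $\hvd_x$ is a model of ZFC. Finite tuples of sets of ordinals and subsets of $\vd_x$ are treated as sets of ordinals. Reals are subsets of $\gw$.

\begin{definition}
An \emph{independence relation} is a class relation $y_0\perp_xy_1$ on sets of ordinals with these properties:
\begin{enumerate}
\item (nontriviality) $x\perp_xx$;
\item (symmetry) if $y_0\perp_xy_1$ then $y_1\perp_xy_0$;
\item (monotonicity) if $y_0\perp_xy_1$ and $y'_0\in\vd_{xy_0}$ then $y'_0\perp_xy_1$;
\item (transitivity) if $y_0\perp_xy_1$ and $z\perp_{xy_0}y_1$ then $y_0z\perp_xy_1$;
\item (extension) every nonempty $\vd_x$-set of sets of ordinals has elements $y_0, y_1$ with $y_0\perp_xy_1$;
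\item (product) if $y_0\perp_xy_1$ and $\langle y_0, y_1\rangle\in A\in\vd_x$, then there are $\vd_x$-sets $B_0\ni y_0$ and $B_1\ni y_1$ such that $A$ contains every pair $\langle y'_0, y'_1\rangle\in B_0\times B_1$ with $y'_0\perp_xy'_1$.
\end{enumerate}
\end{definition}

\noindent These are the relations called master independence relations in \cite{zII}. In the \emph{Gandy--Harrington game} on $x$ and a nonempty set $A\in\vd_x$, two players alternate in building a decreasing sequence of nonempty $\vd_x$-sets. The opening move of Player I is $A$, and Player II wins if the sequence has nonempty intersection.

\begin{definition}
The axioms of \cite{zI} are the following.
\begin{enumerate}
\item (definability) Every set belongs to $\vd_x$ for some set $x$ of ordinals.
\item (inaccessibility) There is no injective $\gw_1$-sequence of reals.
\item (Baire) Every set of reals has the Baire property.
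\item (independence) Some independence relation is definable without parameters.
\item (Gandy--Harrington) Player II has a winning strategy in every Gandy--Harrington game.
\end{enumerate}
\end{definition}

\noindent The inaccessibility axiom implies that a countable set has only countably many subsets in any given class $\vd_x$. In particular, $\gw_1$ is inaccessible in every model $\hvd_x$.

\begin{definition}
Let $N$ be an inner model of ZFC, and let $N(\reals)$ be the least inner model of ZF containing $N$ and the set of all reals. It is a \emph{Solovay model over $N$} if $\gk=\gw_1$ is inaccessible in $N$ and some generic extension of the universe contains an $N$-generic filter $H\subset\levy$ such that the reals of $N[H]$ are exactly the elements of $\reals$.
\end{definition}

\begin{fact}
\label{zfact}
\textnormal{\cite[Proposition 3.3 and Section 7]{zI}}
\begin{enumerate}
\item If $\perp$ is an independence relation and $x, y_1$ are sets of ordinals, then every nonempty $\vd_x$-set of sets of ordinals contains some $y_0$ with $y_0\perp_xy_1$.
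\item If the universe is a Solovay model over $\hvd$, then all five axioms hold, every $\hvd_x$ is a generic extension of $\hvd$ by a poset of size less than $\gw_1$, and mutual genericity is the only independence relation.
\end{enumerate}
\end{fact}

\noindent The coding assumption on the ground model in \cite[Section 7]{zI} serves only to identify that model with HOD. I also need some standard facts about forcing. When an inaccessible cardinal $\gk$ is understood, a poset is \emph{small} if it belongs to $V_\gk$, and a \emph{small extension} is a generic extension by a small poset.

\begin{fact}
\label{forcingfact}
Let $\gk$ be inaccessible in a model $N$ of ZFC.
\begin{enumerate}
\item If $N[g]$ is a small extension and $a\in N[g]$ is a set of ordinals, then $N[a]$ is a small extension of $N$, and $N[g]$ is a small extension of $N[a]$.
\item For each $\ga<\gk$, every small poset embeds completely into the completion of $\coll(\gw, [\ga, \gb))$ for some $\gb<\gk$. If $H\subset\levy$ is generic and $N[g]\subseteq N[H]$ is a small extension, then $N[H]$ is a $\levy$-extension of $N[g]$.
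\item $\levy$ is weakly homogeneous and $\gk$-Knaster. In particular, it adds no new subset of $\gk$ whose proper initial segments all belong to $N$.
\item Two generic extensions of $N$ are mutually generic if and only if any two disjoint sets of ordinals, one from each extension, are separated by a set in $N$.
\end{enumerate}
\end{fact}

\noindent For the first three items see \cite[Chapters 15 and 26]{jech}; the last is \cite[Proposition 1.7.9]{lz}.

\section{The Gandy--Harrington axiom}
\label{ghsection}

In this section I assume the definability, inaccessibility, and Gandy--Harrington axioms, and I write $\gk=\gw_1$. The first tool is a way of running two winning strategies side by side.

\begin{proposition}
\label{interleaving}
Let $x$ be a set of ordinals and $Z_0, Z_1\in\vd_x$. Let $P$ be a poset with sets $[p]\in\vd_x$ attached to its elements so that $q\leq p$ implies $[q]\subseteq[p]$. Call a set \emph{dense below $p$} if it meets $[q]$ for all $q\leq p$. Suppose that for all $p\in P$ and $j\in2$,
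\begin{enumerate}
\item $Z_j\cap[p]\neq0$;
\item every nonempty $\vd_x$-subset of $Z_j\cap[p]$ is dense below some $q\leq p$.
\end{enumerate}
Then for any open dense sets $D_n\subseteq P$, $n\in\gw$, there is a descending sequence of conditions $p_n\in D_n$ such that $\bigcap_n[p_n]$ meets both $Z_0$ and $Z_1$.
\end{proposition}

\begin{proof}
Pick any $p_{-1}\in P$. I build sets $Y_n\subseteq[p_{n-1}]$ and conditions $p_n\leq p_{n-1}$ in $D_n$ such that $Y_n$ is dense below $p_n$. Once $Y_n$ is given, (2) supplies $p_n$. For $n<2$, choose a winning strategy $\gs_n$ in the game on $x$ and $Z_n\cap[p_{n-1}]$, and let $Y_n$ be its first move. For $n\geq2$, the set $Y_{n-2}\cap[p_{n-1}]$ is nonempty. Let Player I play it against the strategy which produced $Y_{n-2}$, and let $Y_n$ be the answer. Player II wins both plays, so $\bigcap_nY_{2n}\subseteq Z_0$ and $\bigcap_nY_{2n+1}\subseteq Z_1$ are nonempty. Both are subsets of $\bigcap_n[p_n]$.
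\end{proof}

\noindent The next statement is obtained in \cite[Proposition 5.4]{zI} from the independence and Baire axioms. Neither is needed here.

\begin{proposition}
\label{forcingprop}
Let $P\in\hvd_x$ be a countable poset and let $Z\in\vd_x$ be a set of filters on $P$ generic over $\hvd_x$. Every $g\in Z$ contains a condition $p$ such that all generic filters containing $p$ belong to $Z$.
\end{proposition}

\begin{proof}
Let $[p]$ be the set of generic filters containing $p$. Every nonempty $\vd_x$-set $Y\subseteq[p]$ is dense below some $q\leq p$. Otherwise the set $\{q\colon Y\cap[q]=0\}\in\hvd_x$ would be dense below $p$, and the filters in $Y$ would have to meet it.

Suppose that the set $Z_0$ of all $g\in Z$ violating the conclusion is nonempty. It is dense below some $p$. Let $Z_1$ be the set of generic filters not in $Z$. Every $q\leq p$ belongs to a filter in $Z_0$, so $[q]$ meets $Z_1$. Apply Proposition~\ref{interleaving} below $p$, with an enumeration of all open dense sets in $\hvd_x$. The set $\bigcap_n[p_n]$ consists of a single filter, which then belongs to the disjoint sets $Z_0$ and $Z_1$.
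\end{proof}

\begin{corollary}
The Baire axiom holds.
\end{corollary}

\begin{proof}
By Proposition~\ref{forcingprop}, an $\vd_x$-set of reals agrees with an open set on the comeager set of Cohen reals over $\hvd_x$.
\end{proof}

\begin{definition}
An $\vd_x$-set is \emph{narrow over $x$} if it has only countably many $\vd_x$-subsets. A set of ordinals is \emph{tame over $x$} if it belongs to a set narrow over $x$.
\end{definition}

\begin{proposition}
\label{tameprop}
Let $x, y$ be sets of ordinals.
\begin{enumerate}
\item If $y$ is tame over $x$, then $y$ belongs to a small extension of $\hvd_x$, and so it is definable from $x$, ordinals, and a real.
\item If $u$ is tame over $x$ and $y\in\vd_{xu}$, then $y$ is tame over $x$.
\item Every subset of a countable ordinal is tame over $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) is Vop\v{e}nka's argument. Let $A\ni y$ be a narrow set of sets of ordinals. The poset of nonempty $\vd_x$-subsets of $A$ is isomorphic to a small poset in $\hvd_x$. The union of any dense $\vd_x$-family in it is all of $A$, so the sets containing $y$ form a generic filter. The set $y$ is recovered from that filter by means of the map $\xi\mapsto\{y'\in A\colon\xi\in y'\}$. For (2), note that the image of a narrow set under an $\vd_x$-function is narrow.

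For (3), suppose that the set $A$ of subsets of a countable ordinal $\gamma$ which are not tame over $x$ is nonempty. Let $\gs$ be a winning strategy on $x$ and $A$, with first move $A_1$. Choose $z$ so that $\vd_z$ contains $x$, $\gs$, and an enumeration of $\gamma$ by natural numbers. Given a nonempty $\vd_x$-set $B\subseteq A_1$, let Player I play $B$ next. At his $n$-th move after that, let him pass to the elements of the current set which omit the $n$-th ordinal if there are any, and repeat the current set otherwise. The resulting play against $\gs$ is in $\vd_z$ and its intersection is a singleton. Thus $B$ has an element in $\vd_z$.

It follows that distinct $\vd_x$-subsets of $A_1$ have distinct traces on the countable set $A_1\cap\vd_z$. These traces belong to $\vd_z$, so there are only countably many of them. Hence $A_1$ is narrow, contrary to the definition of $A$.
\end{proof}

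\begin{theorem}
\label{innertheorem}
For every set $x$ of ordinals, $\hvd_x(\reals)$ is a Solovay model over $\hvd_x$. It contains every set hereditarily definable from $x$, ordinals, and reals.
\end{theorem}

\begin{proof}
Write $N=\hvd_x$. The first assertion follows from Proposition~\ref{tameprop} by Woodin's argument, which I recall. Force with the set of all $N$-generic filters on the posets $\coll(\gw,{<}\ga)$ for $\ga<\gk$, ordered by extension. Let $g$ be a condition and $r$ a real. Both belong to a small extension $N[h]$, which is a small extension of $N[g]$. Every small poset has only countably many subsets in $N[h]$, so Fact~\ref{forcingfact}(2) gives arbitrarily long conditions $g'\supseteq g$ with $r\in N[g']$. By the $\gk$-c.c.\ of $\levy$ in $N$, the union $H$ of a generic set of conditions is generic over $N$, and each real in $N[H]$ lies in $N[g]$ for some condition $g$. So the reals of $N[H]$ are exactly the elements of $\reals$.

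The second assertion is proved by $\in$-induction. Let $X\subset N(\reals)$ be definable from $x$, ordinals, and a real. There are an ordinal $\zeta$ and a function $f\in N(\reals)\cap\vd_x$ on $\zeta\times\reals$ whose range includes $X$. The preimage $f^{-1}X$ is a section of an $\vd_x$-subset of $\zeta\times\reals\times\reals$. It is therefore enough to show that every $\vd_x$-set $Y\subseteq\zeta\times\reals$ belongs to $N(\reals)$.

Let $Y^*$ be the set of all $\langle\eta, P, \tau, p\rangle$ such that $P\in N$ is a small poset, $\tau\in N$ is a nice $P$-name for a real, $p\in P$, and $\langle\eta, \tau/g\rangle\in Y$ for every $N$-generic filter $g\ni p$. Then $Y^*\in N$. By Propositions~\ref{tameprop} and~\ref{forcingprop}, $\langle\eta, r\rangle\in Y$ holds if and only if $r=\tau/g$ for some $\langle\eta, P, \tau, p\rangle\in Y^*$ and some $N$-generic filter $g\subset P$ containing $p$. All these filters are coded by reals, so this defines $Y$ in $N(\reals)$.
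\end{proof}

\noindent Thus every set of reals lives in a Solovay inner model with all the reals. For example, Lebesgue measurability, the Ramsey property, and the nonexistence of MAD families follow with no appeal to the independence axiom.

\begin{theorem}
\label{countabletheorem}
Let $\perp$ and $\perp'$ be independence relations and let $y_0$ be countable. Then $y_0\perp_xy_1$ is equivalent to $y_0\perp'_xy_1$.
\end{theorem}

\begin{proof}
Suppose that $y_0\perp_xy_1$ holds and $y_0\perp'_xy_1$ fails. By the product property of $\perp$, there is an $\vd_x$-set $B\ni y_0$ such that the sets $Z_0=\{u\in B\colon u\perp_xy_1\}$ and $Z_1=\{u\in B\colon u\perp'_xy_1\}$ are disjoint. I may assume that all elements of $B$ are sets of ordinals of the same countable order type $\gamma$.

Let $P$ be the poset of nonempty $\vd_x$-subsets of $B$, with $[C]=C$. I verify the assumptions of Proposition~\ref{interleaving} for the parameter $xy_1$. The first is Fact~\ref{zfact}(1). For the second, let $Y\subseteq Z_j\cap C$ be an $\vd_{xy_1}$-set and let $u\in Y$. The product property of the corresponding relation gives an $\vd_x$-set $C'\subseteq C$ containing $u$ such that $Z_j\cap C'\subseteq Y$. Then $Y$ is dense below $C'$.

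For each $\xi<\gamma$, the sets in $P$ whose members all have the same $\xi$-th element form an open dense set. The proposition now yields a set with at most one element which meets both $Z_0$ and $Z_1$. This is a contradiction.
\end{proof}

\section{The covering axiom}
\label{coveringsection}

To pass from reals to arbitrary sets of ordinals, I use the following property of the Solovay model.

\begin{definition}
The \emph{covering axiom} states that for every set $z$ of ordinals there is a countable ordinal $\theta$ such that every set of ordinals countable in $\hvd_z$ is a subset of an $\vd$-set of ordinals of order type less than $\theta$.
\end{definition}

\begin{proposition}
\label{coveringprop}
Assume the inaccessibility axiom. If there is no inner model with a measurable cardinal, then the covering axiom holds.
\end{proposition}

\begin{proof}
Given $z$, let $\theta$ be the $\gw_2$ of $\hvd_z$; it is countable. Let $a$ be a set of ordinals with an enumeration $e\in\hvd_z$ by natural numbers. By Vop\v{e}nka's theorem, whose proof does not use choice, $\hvd[e]$ is a set generic extension of $\hvd$. So these two models have the same Dodd--Jensen core model $K$. The covering lemma \cite{dj} says that in the absence of an inner model with a measurable cardinal, every uncountable set of ordinals is included in a set in $K$ of the same cardinality. Applied in $\hvd[e]\subseteq\hvd_z$, it gives a set in $K\subseteq\hvd$ which includes $a$ and has order type less than $\theta$.
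\end{proof}

\begin{theorem}
\label{maintheorem}
\textnormal{(ZF+DC)} The following are equivalent:
\begin{enumerate}
\item the universe is a Solovay model over $\hvd$;
\item the definability, inaccessibility, Gandy--Harrington, and covering axioms hold;
\item the inaccessibility and Gandy--Harrington axioms hold, and every set is definable from a real and ordinals.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) implies (2) by Fact~\ref{zfact}(2), since a countable set of ordinals added by a poset $P$ is covered by a ground model set of size $|P|+\aleph_0$. (3) implies (1) by Theorem~\ref{innertheorem} with $x=0$. To derive (3) from (2), it is enough by Proposition~\ref{tameprop}(1) to show that every set of ordinals is tame. Here and below, tameness and narrowness are over $0$.

Suppose that for some ordinal $\lambda$, the set $A_0$ of subsets of $\lambda$ which are not tame is nonempty. Let $\gs$ be a winning strategy on $0$ and $A_0$, with first move $A_1$. Choose $z$ with $\gs\in\vd_z$, and let $\theta$ be given by the covering axiom for $z$.

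For $y\in A_1$, let $\langle u_\xi(y)\colon\xi<\gamma(y)\rangle$ list $\power(\theta)\cap\vd_y$ in the canonical order, and let $w(y)=\{\langle\xi, \eta\rangle\colon\eta\in u_\xi(y)\}$. The function $w$ is $\vd$. The ordinal $\gamma(y)$ is countable, so $w(y)$ is tame by Proposition~\ref{tameprop}(3). Hence there are a countable ordinal $\gamma$ and a narrow set $C^*\subseteq\power(\gamma\times\theta)$ such that the $\vd$-set
$$A=\{y\in A_1\colon\gamma(y)=\gamma\text{ and }w(y)\in C^*\}$$
is nonempty. A \emph{family} will mean a countable $\vd$-set of $\vd$-subsets of $A$. By the covering axiom applied to indices in the canonical well-ordering, every countable collection of $\vd$-subsets of $A$ is included in a family.

\begin{claim}
\label{splitclaim}
For every family $\fam$ there is an $\vd$-set $X\subseteq A$ such that $w[B\cap X]=w[B\setminus X]=w[B]$ holds for all $B\in\fam$.
\end{claim}

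\begin{proof}
Call $y, y'\in A$ equivalent if $w(y)=w(y')$ and they belong to the same elements of $\fam$. The class of $y$ is definable from ordinals and the pair $\langle w(y), \{B\in\fam\colon y\in B\}\rangle$, which is coded by a subset of a countable ordinal. If the class were a singleton, $y$ would be tame by Proposition~\ref{tameprop}(2) and (3). So every class has at least two elements. Put $y$ into $X$ if it contains the least ordinal on which two members of its class disagree. Then $X$ splits every class. The claim follows, since each $B\in\fam$ is a union of classes and $w$ is constant on each class.
\end{proof}

\noindent Define families $\fam_n$ and sets $X_n$ by recursion. Let $\fam_0$ consist of the sets $A\cap w^{-1}C$ for all $\vd$-sets $C\subseteq C^*$. Let $X_n$ be the least $\vd$-set given by the claim for $\fam_n$, and let $\fam'_n$ be the algebra of subsets of $A$ generated by $\fam_n\cup\{X_n\}$. Let $\fam_{n+1}$ be the least family which includes $\fam'_n$ and contains the answer of $\gs$ to every position whose moves after $A_0, A_1$ all come from $\fam'_n$.

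The sequence $\langle X_n\colon n\in\gw\rangle$ is in $\vd_z$. By the choice of $\theta$, there are an $\vd$-sequence $\langle T_\eta\colon\eta<\theta\rangle$ and ordinals $\eta_n<\theta$ such that $X_n=T_{\eta_n}$. For $y\in A$, the set $\{\eta\colon y\in T_\eta\}$ belongs to $\power(\theta)\cap\vd_y$. Therefore
\begin{equation}
\label{traceequation}
\text{for every }y\in A\text{ there is }\xi<\gamma\text{ with }\{n\colon y\in X_n\}=\{n\colon\langle\xi, \eta_n\rangle\in w(y)\}.
\end{equation}

Enumerate $\gamma\times\theta$ as $\{m_n\colon n\in\gw\}$. I build nonempty $\vd$-sets $C_n\subseteq C^*$ and, for $t\in2^n$, finite plays $\pi_t$ according to $\gs$ and sets $B_t\in\fam_n$. The play $\pi_t$ ends with a move of $\gs$ which includes $B_t$, its moves after $A_0, A_1$ lie in $\fam_n$, and $C_n\subseteq w[B_t]$. Start with $\pi_0=\langle A_0, A_1\rangle$, $B_0=A$, and $C_0=w[A]$.

At stage $n$, first shrink $C_n$ to a nonempty $\vd$-set $C$ whose elements agree at $m_n$. Then treat the pairs $\langle t, j\rangle\in2^n\times2$ one after another. Let Player I continue $\pi_t$ with $B_t\cap w^{-1}C\cap X_n$ if $j=1$, and with $(B_t\cap w^{-1}C)\setminus X_n$ if $j=0$. This move belongs to $\fam'_n$, and it is nonempty by Claim~\ref{splitclaim}. Let $B_{t^\smallfrown j}\in\fam_{n+1}$ be the answer of $\gs$, let $\pi_{t^\smallfrown j}$ be the resulting play, and replace $C$ by its subset $w[B_{t^\smallfrown j}]$. The last value of $C$ is $C_{n+1}$.

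The values of $w$ on $\bigcup\{B_t\colon t\in2^{n+1}\}$ all make the same decision at $m_n$. Let $w^*\subseteq\gamma\times\theta$ collect these decisions. Since $\gs$ wins along every branch of $2^{<\gw}$, for every $r\subseteq\gw$ there is $y\in A$ with $w(y)=w^*$ and $\{n\colon y\in X_n\}=r$. By (\ref{traceequation}), every real has the form $\{n\colon\langle\xi, \eta_n\rangle\in w^*\}$ for some $\xi<\gamma$. So there are only countably many reals, a contradiction.
\end{proof}

\begin{corollary}
\label{maincorollary}
Suppose that there is no inner model with a measurable cardinal. Then the definability, inaccessibility, and Gandy--Harrington axioms hold if and only if the universe is a Solovay model over $\hvd$. In that case there is exactly one independence relation.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{coveringprop}, Theorem~\ref{maintheorem}, and Fact~\ref{zfact}(2).
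\end{proof}

\section{The coding forcing}
\label{codingsection}

The counterexample will contain a definable set of subsets of $\gw_1$ whose pairs are colored generically by natural numbers. Each color gives its own way of amalgamating independent sets. To obtain DC, I also order these subsets so that any countably many of them lie below a single one. Work in a transitive model $N_0$ of ZFC with an inaccessible cardinal $\gk$.

\begin{definition}
A \emph{support} in a partial order is a union of finitely many (possibly zero) principal ideals ${\downarrow}s=\{t\colon t\leq s\}$. A \emph{frame} is a well-founded partial order $E$ in which the intersection of any two principal ideals is a support, together with a symmetric coloring $c\colon E^2\to\gw$ which vanishes on the diagonal. A frame is \emph{compact} if it has size less than $\gk$ and is a support in itself. An \emph{embedding} of a compact frame into a frame is an isomorphism onto a support.
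\end{definition}

\noindent The supports in a frame are closed under finite unions and intersections. There is no infinite strictly decreasing sequence of them. Indeed, passing to a smaller support replaces some maximal elements by finitely many elements below them, and this decreases the natural sum of the ordinals $\gw^{\mathrm{rank}(s)}$ over the maximal elements $s$.

Let $E_0, E_1$ be compact frames whose intersection $F$ is a support in both and inherits the same structure from both. For $i\in\gw$, their \emph{$i$-amalgam} is the set $E_0\cup E_1$ with the union of the two orders, and with the color $i$ on all pairs from $(E_0\setminus F)\times(E_1\setminus F)$. The principal ideals do not change. For $s_j\in E_j$, the set ${\downarrow}s_0\cap{\downarrow}s_1$ is an intersection of two supports in $F$. So the amalgam is a compact frame. I take all compact frames to be elements of $V_\gk$.

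\begin{proposition}
\label{frameprop}
There is a frame $S$ of size $\gk$ with the following properties.
\begin{enumerate}
\item Its principal ideals have size less than $\gk$, and every subset of size less than $\gk$ is included in one of them.
\item Let $F$ be a support in a compact frame $E$, let $e\colon F\to S$ be an embedding, and let $F'\supseteq e[F]$ be a support in $S$. Then $e$ extends to an embedding of $E$ whose range meets $F'$ exactly in $e[F]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Build an increasing chain of compact frames $S_\ga$ for $\ga<\gk$, each a support in the later ones. At stage $\ga$, add a largest element to the union of the earlier frames, coloring the new pairs by $0$. The result is a compact frame. Then take a triple $\langle E, F, e\rangle$ in which $e$ embeds $F$ into an earlier frame, and form the $0$-amalgam with a copy of $E$ over $e[F]$. There are only $\gk$ many such triples, so each can be treated cofinally often. Let $S=\bigcup_\ga S_\ga$.
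\end{proof}

\noindent Fix such a frame $S$. A \emph{guess} at a nonzero limit ordinal $\gd<\gk$ is a quadruple $\langle i, u_0, u_1, u_2\rangle$ in which $i\in\gw$, $u_0, u_1, u_2\subseteq\gd$, and $u_0$ is cofinal in $\gd$. Let $D$ be the poset of sequences of successor length less than $\gk$ whose $\gd$-th entry is either $0$ or a guess at $\gd$, ordered by extension. Let $d$ be the $\gk$-sequence added by $D$. For a quadruple $z=\langle i, u_0, u_1, u_2\rangle$, write $z\res\gd=\langle i, u_0\cap\gd, u_1\cap\gd, u_2\cap\gd\rangle$, and say that $z$ is \emph{guessed at $\gd$} if $d(\gd)=z\res\gd$. If $p$ is a function from a frame to $\power(\gk)$, the \emph{tuples of $p$} are the quadruples
$$\langle c(t, t'), p(s), p(t), p(t')\rangle\quad\text{for } t, t'\leq s.$$

\begin{definition}
In $N_0[d]$, for a compact frame $E$, let $P_E$ be the set of functions $p\colon E\to\power(\ga_p)$ tagged with a \emph{height} $\ga_p<\gk$. Let $P$ be the union of the sets $P_F$ for all supports $F\subset S$. In each of these posets, $q\leq p$ means that
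\begin{enumerate}
\item $\ga_q\geq\ga_p$, $\dom(q)\supseteq\dom(p)$, and $q(s)\cap\ga_p=p(s)$ for all $s\in\dom(p)$;
\item no tuple of $q\res\dom(p)$ is guessed at any $\gd\in(\ga_p, \ga_q]$.
\end{enumerate}
\end{definition}

\noindent The first set in a guess at $\gd$ is cofinal in $\gd$. So raising the height of a condition without changing its values always gives an extension. The same observation gives the basic amalgamation property.

\begin{proposition}
\label{amalgamprop}
Let $p, q\in P$ and $F=\dom(p)\cap\dom(q)$. If $q\res F\leq p\res F$, then $q\cup p\res(\dom(p)\setminus F)$ with the height $\ga_q$ is a common extension of $p$ and $q$.
\end{proposition}

\begin{proof}
It clearly extends $q$. To compare it with $p$, consider its tuple given by $t, t'\leq s\in\dom(p)$. If $s\in F$, it is a tuple of $q\res F$. Otherwise its first set is a subset of $\ga_p$. In neither case is it guessed in $(\ga_p, \ga_q]$.
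\end{proof}

\noindent Now pass to a class generic extension $N$ of $N_0[d]$ which has the same subsets of $\gk$, and in which every set of ordinals is coded into the GCH pattern at arbitrarily high cardinals. Such an extension is obtained by starting the iteration of Reitz \cite{reitz} above $2^\gk$. Let $G\subset P$ be generic over $N$. For $s\in S$, let $b_s$ be the union of the sets $p(s)$ for $p\in G$. Write $b$ for the map $s\mapsto b_s$, and $b_F$ for its restriction to a support $F$. The sets $b_s$ will be called \emph{atoms}. A height can always be increased by one with arbitrary new information, so the atoms are pairwise distinct and unbounded in $\gk$.

\begin{proposition}
\label{guessprop}
\begin{enumerate}
\item $P$ adds no sequences of ordinals of length less than $\gk$ to $N$.
\item Let $z=\langle i, u_0, u_1, u_2\rangle\in N[G]$, where $u_0, u_1, u_2\subseteq\gk$ and $u_0$ is unbounded. Then $z$ is a tuple of $b$ if and only if it is guessed only boundedly often.
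\end{enumerate}
\end{proposition}

\begin{proof}
As $|P|=\gk$, both statements depend only on the subsets of $\gk$ in the ground model. So I may prove them over $N_0[d]$. In $N_0$, the pairs $\langle d', p\rangle$ with $\dom(d')=\ga_p+1$ form a dense subset of $D*\dot P$. This subset is ${<}\gk$-closed. To bound a descending sequence whose heights have supremum $\gd$, take unions coordinatewise, enlarge the domain to a support by Proposition~\ref{frameprop}(1) using empty values, and let the entry at $\gd$ be $0$ if it is not yet defined. This proves (1).

A tuple of $b$ is not guessed above the height of any condition in $G$ whose domain contains its coordinates. Conversely, let a condition force that $\dot z$ is as in (2) and is not a tuple of $b$. Below it, build a descending sequence $\langle d_n, p_n\rangle$ with heights $\ga_n$, and ordinals $\gb_n\in(\ga_n, \ga_{n+1}]$, so that $\langle d_{n+1}, p_{n+1}\rangle$ decides $\dot z\res\gb_n$ and forces that
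\begin{itemize}
\item $\dot u_0$ meets $[\ga_n, \gb_n)$;
\item $\dot z\res\gb_n\neq z'\res\gb_n$ for every tuple $z'$ of $b\res\dom(p_n)$.
\end{itemize}
This is possible because there are fewer than $\gk$ such tuples and $\gk$ remains regular. Let $\gd=\sup_n\ga_n$. The decided values cohere to a guess $z^*$ at $\gd$. Form the lower bound as before, but with the entry $z^*$ at $\gd$. By the second item it is still a lower bound, and it forces that $\dot z$ is guessed at $\gd$. By density, $\dot z$ is guessed unboundedly often.
\end{proof}

\noindent By Proposition~\ref{amalgamprop}, restriction to a support $F$ is a projection of posets, so $G_F=G\cap P_F$ is generic over $N$. This filter consists of those initial segments of $b_F$ above whose height no tuple of $b_F$ is guessed. Thus it is linearly ordered, and $N[G_F]=N[b_F]$. The quotients are
$$P/G_F=\{p\in P\colon F\subseteq\dom(p),\ p\res F\in G_F\},\qquad P_E/G_F=\{p\in P_E\colon p\res F\in G_F\},$$
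where $E$ is any compact frame in which $F$ is a support.

\begin{proposition}
\label{productprop}
Let $E=E_0\cup E_1$ be a compact frame, where $E_0, E_1$ are supports in $E$ whose intersection is a support $F\subset S$. The map $p\mapsto\langle p\res E_0, p\res E_1\rangle$ is an isomorphism of $P_E/G_F$ with a dense subset of $(P_{E_0}/G_F)\times(P_{E_1}/G_F)$.
\end{proposition}

\begin{proof}
Every tuple of $p$ is a tuple of $p\res E_0$ or of $p\res E_1$. So the map is an isomorphism onto the set of pairs of equal height. That set is dense by Proposition~\ref{amalgamprop}, as $G_F$ is linearly ordered.
\end{proof}

\noindent The colors between $E_0\setminus F$ and $E_1\setminus F$ play no role in this proposition. Mutual genericity cannot detect them, but Proposition~\ref{guessprop} will make them definable.

\section{A model with many independence relations}
\label{modelsection}

Keep the notation of the previous section. Let $H\subset\levy$ be generic over $N[G]$, and write $H_\ga=H\cap\coll(\gw,{<}\ga)$. Let $\reals$ be the set of reals of $N[G][H]$ and let $\atoms$ be the set of atoms. Let $W$ be the least transitive model of ZF which includes $N$ and has $\reals$ and $\atoms$ as elements. From now on, $\vd$ and $\hvd$ are computed in $W$.

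By Proposition~\ref{guessprop}(1), $N$ and $N[G]$ have the same $V_\gk$. So a filter on a small poset which is generic over $N$ is generic over $N[G]$ as well. By the $\gk$-c.c., every $\gw$-sequence of ordinals in $N[G][H]$ belongs to some $N[H_\ga]$, and therefore to $W$. Also, $\gk$ is the $\gw_1$ of $W$.

\begin{proposition}
\label{basicprop}
\begin{enumerate}
\item $N\subseteq\hvd$, and $\atoms$ with the frame structure copied from $S$ is an $\vd$-set in $W$.
\item For each compact frame $E\in N$, the maps $b\circ e$ for embeddings $e\colon E\to S$ in $N$ form an $\vd$-set in $W$. Each of them is definable from its range and ordinals.
\item Every set in $W$ is definable from ordinals, a real, and finitely many atoms. Moreover, $W$ satisfies DC.
\end{enumerate}
\end{proposition}

\begin{proof}
The model $W$ lies between $N$ and its extension by a poset of size $\gk$. Hence for cardinals $\lambda>\gk$, $N$ satisfies $2^\lambda>\lambda^+$ exactly when $W$ contains an injection of $\lambda^{++}$ into $\power(\lambda)$. The coding in $N$ then gives $N\subseteq\hvd$. In particular, $d$ and $V_\gk^N$ are $\vd$.

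By Fact~\ref{forcingfact}(3) and Proposition~\ref{guessprop}(2), the tuples of $b$ are exactly those quadruples in $W$ whose proper initial segments lie in $V_\gk^N$, whose first set is unbounded in $\gk$, and which are guessed only boundedly often. So they form an $\vd$-set. The atoms are the first sets of these tuples. The relation $t\leq s$ holds if and only if $\langle0, b_s, b_t, b_t\rangle$ is a tuple. The equality $c(t, t')=i$ holds if and only if $\langle i, a, b_t, b_{t'}\rangle$ is a tuple for some atom $a$. This proves (1).

For (2), the range of $b\circ e$ is a support in $\atoms$ and so belongs to $W$. For large $\ga<\gk$, the map $s\mapsto b_{e(s)}\cap\ga$ is an injection in $N$, and $b\circ e$ is definable from it and the range. Conversely, let $f\colon E\to\atoms$ be an embedding such that all maps $s\mapsto f(s)\cap\ga$ belong to $V_\gk^N$. Its range is that of $b_F$ for some support $F$. Comparing $f$ with $b_F$ below an ordinal which separates these atoms shows that $f=b\circ e$ for some $e\in N$. This gives the required definition.

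The first part of (3) follows from (1) and the minimality of $W$. Given an $\gw$-sequence of elements of $W$ in $N[G][H]$, there are a single real $r$ and, by Proposition~\ref{frameprop}(1), a single support $F$ such that all its entries are in $\vd_{rb_F}$. The sequence of their indices in the canonical well-ordering belongs to $W$. So $W$ is closed under $\gw$-sequences in a model of ZFC, and DC follows.
\end{proof}

\noindent The main step is a forcing theorem for truth in $W$.

\begin{definition}
A \emph{base model} is a model $M=N[b_F][g]$, where $F\subset S$ is a support and $g\in W$ is generic over $N$ for a small poset. A \emph{pattern} over $M$ is a pair $\langle E, Q\rangle$, where $E\in N$ is a compact frame in which $F$ is a support and $Q\in M$ is a small poset. Its forcing is $R=(P_E/G_F)\times Q$. A \emph{realization} of the pattern is a filter $G_e\times h\subset R$, where
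\begin{enumerate}
\item $e\in N$ is an embedding of $E$ into $S$ which is the identity on $F$, and $G_e=\{p\in P_E\colon p\circ e^{-1}\in G\}$;
\item $h\in W$ is a filter on $Q$ generic over $M$.
\end{enumerate}
\end{definition}

\noindent The models $M$, $N[g]$, and $N[G][g]$ have the same $V_\gk$. So $h$ is generic over $N[G][g]$, the realization $K=G_e\times h$ is generic over $M$, and $M[K]$ is a base model with the support $e[E]$. A base model with the support $F$ contains the atom $b_s$ only if $s\in F$, since otherwise the conditions of $P/G_F$ leave the next bit of $b_s$ free.

\begin{proposition}
\label{truthprop}
Let $\langle E, Q\rangle$ be a pattern over a base model $M=N[b_F][g]$.
\begin{enumerate}
\item Every condition in $R$ belongs to a realization.
\item For every formula $\phi$ there is a relation $k\Vvdash\phi(\tau)$ definable in $M$ such that for all $R$-names $\tau\in M$ and all realizations $K$,
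$$W\models\phi(\tau/K)\quad\text{if and only if}\quad\exists k\in K\ k\Vvdash\phi(\tau).$$
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), let $p\in P_E/G_F$ and $p'\in P/G_F$. Proposition~\ref{frameprop}(2) gives an embedding $e$ over $F$ with $e[E]\cap\dom(p')=F$. By Proposition~\ref{amalgamprop}, $p\circ e^{-1}$ and $p'$ are compatible in $P/G_F$. So by density, $p\in G_e$ for some $e$. Generic filters on $Q$ through any condition exist in $W$, where $\power(Q)\cap M$ is countable.

For (2), consider the poset $R^*=(P/G_F)\times Q\times\levy$ in $M$. Let $\dot W$ denote the model built over $N$ from the reals and atoms of the $R^*$-extension. For an embedding $e$, let $\tau^e$ be the $R^*$-name for $\tau/(\dot G_e\times\dot h)$. Define $\langle p, q\rangle\Vvdash\phi(\tau)$ to mean that there are an embedding $e_0\in N$ over $F$ and a condition $p_0\in P/G_F$ such that
$$p_0\circ e_0=p\quad\text{and}\quad\langle p_0, q, 1\rangle\Vdash\dot W\models\phi(\tau^{e_0}).$$

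Let $K=G_e\times h$ be a realization. By Fact~\ref{forcingfact}(2), $N[G][H]$ is an $R^*$-extension of $M$ in which the first two generic filters are given by $G$ and $h$. If $W\models\phi(\tau/K)$, then some condition in the generic filter forces it. Its last coordinate can be replaced by $1$ by homogeneity, and the domain of its first coordinate can be assumed to include $e[E]$. This proves the left-to-right implication.

For the converse, suppose that $\langle p, q\rangle\in K$ and $\langle p, q\rangle\Vvdash\phi(\tau)$ is witnessed by $e_0, p_0$, while $W\models\lnot\phi(\tau/K)$. As in the previous paragraph, there is a condition $\langle p_1, q_1, 1\rangle$ forcing $\dot W\models\lnot\phi(\tau^e)$ with $p_1\circ e\leq p$ and $q_1\leq q$. Use Proposition~\ref{frameprop}(2) to extend $e\circ e_0^{-1}$ to an embedding $\pi_0\in N$ of $\dom(p_0)$ whose range meets $\dom(p_1)$ exactly in $e[E]$. By Proposition~\ref{amalgamprop}, $p_0\circ\pi_0^{-1}$ and $p_1$ have a common extension $p_2\in P/G_F$.

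Let $M'$ be a generic extension of $M$ in which $\gk$ is countable. By Proposition~\ref{frameprop}(2), the isomorphisms in $N$ between supports of $S$ form a back-and-forth system. So in $M'$, $\pi_0$ extends to an automorphism $\pi$ of $S$ whose restriction to each support belongs to $N$. It fixes $F$ pointwise, and therefore induces an automorphism of $P/G_F$.

Take a filter $G'\times h'\times H'\subset R^*$ generic over $M'$ and containing $\langle p_2, q_1, 1\rangle$. Let $G''=\pi^{-1}G'$. The filter $G''\times h'\times H'$ is generic over $M'$, hence over $M$, and it contains $\langle p_0, q, 1\rangle$. The two resulting extensions of $M$ have the same set of atoms. They also have the same reals, namely those of $N[g][h'][H']$. So they compute the same model $\dot W$. Finally $G''_{e_0}=G'_e$, so the value of $\tau^{e_0}$ in one extension equals the value of $\tau^e$ in the other. This model then satisfies both $\phi$ and $\lnot\phi$ of the same set, a contradiction.
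\end{proof}

\noindent Applying (2) to the pattern with $E=F$ and trivial $Q$ gives the following.
\begin{equation}
\label{closureequation}
\begin{minipage}{0.85\textwidth}
A set of ordinals definable in $W$ from parameters in a base model belongs to that base model.
\end{minipage}
\end{equation}

\begin{proposition}
\label{supportprop}
Let $x, y\in W$ be sets of ordinals, and let $F(x)=\{s\in S\colon b_s\in\vd_x\}$.
\begin{enumerate}
\item $F(x)$ is a support, and $\hvd_x=N[b_{F(x)}][x]$ is a base model with this support.
\item For some small poset $Q\in\hvd_x$, the pattern $\langle F(xy), Q\rangle$ over $\hvd_x$ has a realization $K$, given by the identity embedding, with $\hvd_{xy}=\hvd_x[K]$.
\item The realizations of any pattern over $\hvd_x$ form an $\vd_x$-set.
\end{enumerate}
\end{proposition}

\begin{proof}
Say that a support $F$ \emph{captures} $x$ if $x\in N[b_F][H_\ga]$ for some $\ga<\gk$. By (\ref{closureequation}) and Proposition~\ref{basicprop}(2), this holds exactly when $x$ is definable from ordinals, a real, and the range of $b_F$. By Proposition~\ref{basicprop}(3), some support captures $x$.

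If $F_0$ and $F_1$ capture $x$, then so does $F_0\cap F_1$. Indeed, by Proposition~\ref{productprop}, the models $N[b_{F_j}][H_\ga]$ for $j\in2$ are mutually generic over $N[b_{F_0\cap F_1}][H_\ga]$. As there is no infinite decreasing sequence of supports, there is a least support $F$ capturing $x$. The range of $b_F$ is then definable in $W$ from $x$ and ordinals, so $b_F\in\hvd_x$. By Fact~\ref{forcingfact}(1), $N[b_F][x]$ is a base model. It is included in $\hvd_x$, and equality follows from (\ref{closureequation}). Its atoms are the $b_s$ for $s\in F$, so $F=F(x)$. This proves (1).

For (2), write $\hvd_x=N[b_{F(x)}][g]$. By (1), $\hvd_{xy}$ is a small extension of $N[b_{F(xy)}]$ containing $g$. By Fact~\ref{forcingfact}(1), it is a small extension of $N[b_{F(xy)}][g]$. The poset for this last extension lies in $N[g]$, and it is the required $Q$. Item (3) follows from Proposition~\ref{basicprop}(2), since $G_e$ is definable from $b\circ e$ and $d$.
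\end{proof}

\begin{definition}
In $W$, for $i\in\gw$, let $y_0\perp^i_xy_1$ hold if
\begin{enumerate}
\item[(a)] any two disjoint sets of ordinals in $\hvd_{xy_0}$ and $\hvd_{xy_1}$ respectively are separated by a set in $\hvd_x$;
\item[(b)] every pair of atoms $a_0\in\vd_{xy_0}\setminus\vd_x$ and $a_1\in\vd_{xy_1}\setminus\vd_x$ has the color $i$.
\end{enumerate}
\end{definition}

\noindent Applying (a) to an atom and its complement shows that an atom in $\vd_{xy_0}\cap\vd_{xy_1}$ belongs to $\vd_x$. In other words, (a) implies $F(xy_0)\cap F(xy_1)=F(x)$.

\begin{proposition}
\label{relationprop}
Each $\perp^i$ is an independence relation in $W$, and these relations are pairwise distinct.
\end{proposition}

\begin{proof}
Nontriviality, symmetry, and monotonicity are immediate. For transitivity, assume $y_0\perp^i_xy_1$ and $z\perp^i_{xy_0}y_1$. Two disjoint sets in $\hvd_{xy_0z}$ and $\hvd_{xy_1}$ are separated by a set in $\hvd_{xy_0}$, which in turn is separated from the second set by a set in $\hvd_x$. This gives (a). For (b), take atoms $a_0\in\vd_{xy_0z}\setminus\vd_x$ and $a_1\in\vd_{xy_1}\setminus\vd_x$, and note that $a_1\notin\vd_{xy_0}$. If $a_0\in\vd_{xy_0}$, the pair has the color $i$ by the first assumption. Otherwise it has the color $i$ by the second.

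For the remaining two properties, write $M=\hvd_x$ and $F=F(x)$. Given patterns $\langle E_j, Q_j\rangle$ over $M$ for $j\in2$ with $E_0\cap E_1=F$, let their \emph{sum} be the pattern formed by the $i$-amalgam of $E_0, E_1$ and the poset $Q_0\times Q_1$. By Proposition~\ref{productprop}, the forcing of the sum is dense in the product of the two forcings. Under this identification, the realizations of the sum are the products $K_0\times K_1$ of realizations $K_j=G_{e_j}\times h_j$ such that
\begin{equation}
\label{sumequation}
\begin{minipage}{0.85\textwidth}
$h_0, h_1$ are mutually generic over $M$, the sets $e_0[E_0\setminus F]$ and $e_1[E_1\setminus F]$ are disjoint, and all pairs between them have the color $i$.
\end{minipage}
\end{equation}

For extension, let $A\in\vd_x$ be a set of sets of ordinals and let $y\in A$. By Proposition~\ref{supportprop}(2), $y=\tau/K$ for a realization $K$ of some pattern. By Proposition~\ref{truthprop}(2), there is $k\in K$ such that $\tau/K'\in A$ for all realizations $K'\ni k$. Form the sum of two copies of the pattern. By Proposition~\ref{truthprop}(1), it has a realization $K_0\times K_1$ containing $\langle k, k\rangle$. The sets $y_j=\tau/K_j$ belong to $A$, and $\hvd_{xy_j}\subseteq M[K_j]$ by (\ref{closureequation}). The models $M[K_0]$ and $M[K_1]$ are mutually generic over $M$, so (a) holds by Fact~\ref{forcingfact}(4). The atoms of $M[K_j]$ are indexed by $e_j[E_j]$, so (b) holds by (\ref{sumequation}). Thus $y_0\perp^i_xy_1$.

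For the product property, suppose that $y_0\perp^i_xy_1$ and $\langle y_0, y_1\rangle\in A\in\vd_x$. Use Proposition~\ref{supportprop}(2) to find patterns $\langle F(xy_j), Q_j\rangle$ and realizations $K_j$ with $\hvd_{xy_j}=M[K_j]$. Choose names $\tau_j\in M$ for sets of ordinals with $y_j=\tau_j/K_j$. Conditions (a) and (b) give (\ref{sumequation}), so $K_0\times K_1$ realizes the sum of the two patterns. By Proposition~\ref{truthprop}(2), there are $k_j\in K_j$ such that $\langle\tau_0/K'_0, \tau_1/K'_1\rangle\in A$ for every realization $K'_0\times K'_1$ of the sum containing $\langle k_0, k_1\rangle$. Let
$$B_j=\{\tau_j/K'\colon K'\text{ realizes the }j\text{-th pattern},\ k_j\in K',\ K'\in\vd_{x,\,\tau_j/K'}\}.$$
This is an $\vd_x$-set containing $y_j$. Suppose that $y'_j\in B_j$ is witnessed by $K'_j$ for $j\in2$, and that $y'_0\perp^i_xy'_1$. Then $M[K'_j]\subseteq\hvd_{xy'_j}$, so (a) and (b) again give (\ref{sumequation}). Hence $K'_0\times K'_1$ realizes the sum, and $\langle y'_0, y'_1\rangle\in A$.

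Finally, for each $i$, Proposition~\ref{frameprop}(2) gives distinct minimal elements $s, t\in S$ with $c(s, t)=i$. By Proposition~\ref{supportprop}(1), $\hvd=N$, $\hvd_{b_s}=N[b_s]$, and $\hvd_{b_t}=N[b_t]$. The last two models are mutually generic over $N$. So $b_s\perp^j_0b_t$ holds exactly when $j=i$.
\end{proof}

\begin{theorem}
\label{modeltheorem}
The model $W$ satisfies ZF+DC and the definability, inaccessibility, Baire, and independence axioms. In addition, the following hold in $W$:
\begin{enumerate}
\item there are infinitely many independence relations, each definable without parameters;
\item the covering axiom holds and Player II wins every Gandy--Harrington game on a set of reals, but the Gandy--Harrington axiom fails;
\item some club subset of $\gw_1$ has no club subset in $\hvd$.
\end{enumerate}
\end{theorem}

\begin{proof}
DC and the definability axiom come from Proposition~\ref{basicprop}(3). An $\gw_1$-sequence of reals would lie in a base model, and base models have only countably many reals in $W$. This gives the inaccessibility axiom. For the Baire axiom, let $A\in\vd_x$ be a set of reals, and apply Proposition~\ref{truthprop}(2) to the pattern over $\hvd_x$ formed by $F(x)$ and Cohen forcing. It shows that $A$ agrees with an open set on the Cohen reals over $\hvd_x$.

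The relations $\perp^i$ are defined by one formula from $i$ and an ordinal parameter which codes the frame $\atoms$. It is a first order property of the parameter that this formula defines pairwise distinct independence relations. By Proposition~\ref{relationprop} some ordinal has this property, and the least such ordinal is definable. This proves (1) and the independence axiom.

For (2), every $\hvd_z$ is a small extension of some $N[b_F]$, and $N[b_F]$ has no new sequences of ordinals of length less than $\gk$ over $N=\hvd$. The covering axiom follows. By (\ref{closureequation}), no atom is definable from a real and ordinals. So the Gandy--Harrington axiom fails by Theorem~\ref{maintheorem}.

Now let $A\in\vd_x$ be a nonempty set of reals; the strategy for it is the one from \cite[Section 7]{zI}. A real $y\in A$ has $F(xy)=F(x)$, so $y=\tau/h$ for a filter $h$ generic over $\hvd_x$ on a small poset $Q$. Player II enumerates the open dense subsets of $Q$ in $\hvd_x$. He plays sets of the form $\{\tau/h'\colon h'$ is generic and $q_n\in h'\}$, where the conditions $q_n$ descend and $q_n$ lies in the $n$-th open dense set. Proposition~\ref{truthprop}(2) always provides such a set inside the last move of Player I. The conditions $q_n$ generate a generic filter, and the value of $\tau$ under it lies in all the moves.

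For (3), consider the club of limit points of an atom $b_s$. Given a club $C\in N$ and a condition $p$ with $s\in\dom(p)$, raise the height of $p$ to some larger $\gd\in C$ without changing its values. The new condition forces that $\gd$ is not a limit point of $b_s$. By density, $C$ is not included in the set of limit points of $b_s$.
\end{proof}

\noindent Theorem~\ref{modeltheorem} shows that the Gandy--Harrington axiom in Theorem~\ref{maintheorem}(2) cannot be replaced by the Baire and independence axioms. It leaves open whether the covering axiom is needed there. By Corollary~\ref{maincorollary}, a negative answer to either part of the following question would require an inner model with a measurable cardinal.

\begin{question}
Do the five axioms together imply the covering axiom? Do they at least imply that the independence relation is unique?
\end{question}

\end{document}
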